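# A short proof that radial mean bodies are convex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that the radial $p$th mean body of a convex body in $\mathbb R^n$ is convex for $-1<p<0$. This was proved by Haddad for $n=2$ and by Langharst for all $n$. Our proof uses the log-concavity of the covariogram, a change of variables on the half-line, and the AM–GM inequality. It requires no approximation of the body and no second derivatives.

## 1. Introduction

Let $K\subset\mathbb R^n$ be a convex body, that is, a compact convex set with non-empty interior, and let $|K|$ be its volume. For $y\in K$ and $x\neq0$, put $\rho_K(y,x)=\max\{t\ge0: y+tx\in K\}$. For $p>-1$ define

$$
\|x\|_p=\left(\frac1{|K|}\int_K\rho_K(y,x)^p\,dy\right)^{-1/p},\qquad \|0\|_p=0 .
$$

For $p=0$ the formula is read as $\exp\big(-|K|^{-1}\int_K\log\rho_K(y,x)\,dy\big)$. The function $\|\cdot\|_p$ is positively homogeneous of degree one. The *radial $p$th mean body* of Gardner and Zhang [4] is $R_pK=\{x:\|x\|_p\le1\}$.

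**Theorem 1.** *For every convex body $K\subset\mathbb R^n$ and every $p\in(-1,0)$, the function $\|\cdot\|_p$ is a norm. In particular, $R_pK$ is convex.*

### Previous results

Gardner and Zhang [4] proved that $R_pK$ is convex for $p\ge0$, building on Ball's extension [1] of a theorem of Busemann [3]. They left the range $-1<p<0$ open. To our knowledge, there are two earlier proofs in that range.

* Haddad [5] proved the case $n=2$. He computes $\|\cdot\|_p$ for generic polygons on each of finitely many cones and determines the signs of the coefficients in the resulting formula. He then analyses the junctions between cones and passes to general bodies by approximation.
* Langharst [6] proved Theorem 1 in all dimensions, through a theorem on log-concave functions that attain their maximum at the origin. For smooth functions he differentiates the gauge twice and reduces convexity to a determinant inequality, which follows from Prékopa's theorem and an eigenvalue count. He then removes the smoothness assumption by Gaussian convolution, recentring at the maximum, and further limiting arguments.

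### What is new

Theorem 1 is known. Our contribution is a direct proof of the triangle inequality for an arbitrary body, based on the linear inequality in Lemma 2.

The classical argument for the exponent $p$ matches points on two rays according to their mass under $t^{p-1}g(tx)\,dt$, where $g$ is the covariogram, and takes the harmonic mean $r$ of the matched radii. For $p<0$ these masses are infinite. We match according to $t^pg(tx)\,dt$ instead, as if we were proving the convexity of $R_{p+1}K$. The missing factor $1/r$ can then be restored with no loss, because the reciprocal of a harmonic mean is an arithmetic mean.

Matching masses and taking harmonic means is Busemann's method [3]; see also [8]. Deducing a homogeneous inequality from a linear one, after normalizing a second functional, is familiar from Bonnesen's linear Brunn–Minkowski inequality. It is used for chord integrals in [7].

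The only result we quote in proving Theorem 1 is the Brunn–Minkowski inequality [9, §7.1] in its multiplicative form: for non-empty compact convex sets $A_1,A_2\subset\mathbb R^n$ and $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=1$,

$$
|\theta_1A_1+\theta_2A_2|\ge|A_1|^{\theta_1}|A_2|^{\theta_2}.
$$

Section 2 contains the whole proof of Theorem 1. Section 3 shows that the same argument covers $p\ge0$ and gives Langharst's functional theorem, where the hypothesis on the maximum turns out to be unnecessary for convexity.

## 2. Proof of Theorem 1

Fix $p\in(-1,0)$. Sums and products run over $i=1,2$.

### The covariogram

We recall the standard setting, with proofs. Put $K_x=K\cap(K-x)$ and $g(x)=|K_x|/|K|$. The function $g$ is even and compactly supported. It is continuous because translation is continuous in $L^1$. Convexity of $K$ gives $\theta_1K_{x_1}+\theta_2K_{x_2}\subset K_{\theta_1x_1+\theta_2x_2}$, so $g$ is log-concave by the Brunn–Minkowski inequality.

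Translate $K$ so that it contains a ball of radius $\delta$ about the origin. For $|x|\le\delta$ we have $(1-|x|/\delta)K\subset K_x\subset K$, and hence

$$
g(x)=1+O(|x|)\qquad(x\to0). \tag{1}
$$

A point $y\in K$ satisfies $\rho_K(y,x)\ge t$ exactly when $y\in K_{tx}$. Since $\rho^p=|p|\int_\rho^\infty t^{p-1}dt$, Tonelli's theorem gives

$$
\|x\|_p^{|p|}=|p|\int_0^\infty t^{p-1}\big(1-g(tx)\big)\,dt. \tag{2}
$$

This is finite by (1), even in $x$, and positive for $x\ne0$. So only the triangle inequality remains to be proved.

For $x\neq0$ let

$$
M(x)=\int_0^\infty t^p g(tx)\,dt\in(0,\infty).
$$

Note that $M(x/\lambda)=\lambda^{p+1}M(x)$ for $\lambda>0$.

### The key inequality

**Lemma 2.** *Let $x_1,x_2\ne0$ satisfy $M(x_1)=M(x_2)$. Let $x=\lambda_1x_1+\lambda_2x_2$, where $\lambda_i>0$ and $\lambda_1+\lambda_2=1$. Then*

$$
\|x\|_p^{|p|}\le\lambda_1\|x_1\|_p^{|p|}+\lambda_2\|x_2\|_p^{|p|}.
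$$

*Proof.* **Step 1: match the rays.** Let $m=M(x_1)=M(x_2)$. For $0<s<m$ define $r_i=r_i(s)$ and $r=r(s)$ by

$$
\int_0^{r_i}t^pg(tx_i)\,dt=s,\qquad \frac1r=\frac{\lambda_1}{r_1}+\frac{\lambda_2}{r_2}. \tag{3}
$$

The function $t\mapsto g(tx_i)$ is continuous and positive on an interval $[0,b_i)$ and vanishes for $t>b_i$. Thus $r_i$ is an increasing $C^1$ bijection from $(0,m)$ onto $(0,b_i)$, and

$$
r_i^p\,g(r_ix_i)\,r_i'=1. \tag{4}
$$

**Step 2: apply AM–GM.** The weights $\theta_i=\lambda_ir/r_i$ are positive, sum to $1$, and satisfy

$$
r=\sum\theta_i\,r_i,\qquad rx=\sum\theta_i\,r_ix_i,\qquad \frac{r'}{r}=\sum\theta_i\,\frac{r_i'}{r_i}.
$$

Apply AM–GM to the first and third sums, and the log-concavity of $g$ to the second. Since $p+1>0$, we obtain

$$
r^p g(rx)\,r'=r^{p+1}\cdot g(rx)\cdot\frac{r'}r\ \ge\ \prod\Big(r_i^{p+1}\cdot g(r_ix_i)\cdot\frac{r_i'}{r_i}\Big)^{\theta_i}=1 .
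$$

Now divide by $r$ and use (3) and (4):

$$
r^{p-1}g(rx)\,r'\ \ge\ \frac1r=\sum\frac{\lambda_i}{r_i}=\sum\lambda_i\,r_i^{p-1}g(r_ix_i)\,r_i' .
$$

Integrating over $(s,m)$ and changing variables gives

$$
\int_{r(s)}^\infty t^{p-1}g(tx)\,dt\ \ge\ \sum\lambda_i\int_{r_i(s)}^\infty t^{p-1}g(tx_i)\,dt. \tag{5}
$$

Here we extended the upper limits to $\infty$. This can only increase the left side, and it does not change the right side.

**Step 3: let $s\to0$.** Since $|p|\int_a^\infty t^{p-1}dt=a^p$, inequality (5) says that

$$
|p|\int_r^\infty t^{p-1}\big(1-g(tx)\big)dt\ \le\ \sum\lambda_i\,|p|\int_{r_i}^\infty t^{p-1}\big(1-g(tx_i)\big)dt+\Big(r^p-\sum\lambda_ir_i^p\Big).
$$

As $s\to0$, the radii $r,r_1,r_2$ tend to $0$. By (2), it suffices to show that the last bracket tends to $0$. Its absolute value is at most $|r_1^p-r_2^p|$, because $r$ lies between $r_1$ and $r_2$.

By (1) and (3),

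$$
(p+1)s=r_i^{p+1}\big(1+O(r_i)\big). \tag{6}
$$

Raising this to the power $p/(p+1)$ gives

$$
\big((p+1)s\big)^{p/(p+1)}=r_i^p+O(r_i^{p+1}).
$$

The left side does not depend on $i$, and $p+1>0$. Hence $r_1^p-r_2^p\to0$. ∎

### The triangle inequality

Let $y_1,y_2\ne0$. Choose $\lambda_i>0$ proportional to $M(y_i)^{-1/(p+1)}$ with $\lambda_1+\lambda_2=1$, and put $x_i=y_i/\lambda_i$. Then $M(x_1)=M(x_2)$ and $\sum\lambda_ix_i=y_1+y_2$. By Lemma 2 and the convexity of $z\mapsto z^{1/|p|}$ on $[0,\infty)$,

$$
\|y_1+y_2\|_p\le\Big(\sum\lambda_i\|x_i\|_p^{|p|}\Big)^{1/|p|}\le\sum\lambda_i\|x_i\|_p=\|y_1\|_p+\|y_2\|_p .
$$

This proves Theorem 1. ∎

## 3. All exponents, and log-concave functions

Now let $p>-1$ be arbitrary. Let $g:\mathbb R^n\to[0,\infty)$ be an integrable log-concave function that is positive near the origin, normalized so that $g(0)=1$.

We use two standard facts. First, $g(x)\le Ce^{-c|x|}$ for some $C,c>0$ [2, Lemma 2.2.1]. Second, (1) holds, because the concave function $\log g$ is locally Lipschitz in the interior of its domain.

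Put $\psi(a)=a^p/p$ if $p\ne0$, and $\psi(a)=\log a$ if $p=0$, so that $\psi'(a)=a^{p-1}$. By the two facts, for $x\ne0$ we have $0<M(x)<\infty$, and the limit

$$
A(x)=\lim_{a\to0^+}\Big(\psi(a)+\int_a^\infty t^{p-1}g(tx)\,dt\Big)
$$

exists and is finite. It equals $\int_0^\infty t^{p-1}g(tx)\,dt$ for $p>0$, and $\int_0^\infty t^{p-1}(g(tx)-1)\,dt$ for $p<0$. Define $N(0)=0$ and $N(x)=\Phi(A(x))$ for $x\neq0$, where

$$
\Phi(z)=
\begin{cases}
(pz)^{-1/p}, & p>0,\ z>0,\\
e^{-z}, & p=0,\ z\in\mathbb R,\\
\big(\max\{pz,0\}\big)^{-1/p}, & -1<p<0,\ z\in\mathbb R.
\end{cases}
$$

In each case $\Phi$ is non-negative, convex and non-increasing.

**Theorem 3.** *For every $p>-1$, the function $N$ is positively homogeneous of degree one and convex.*

*Proof.* For $c>0$ we have $A(cx)=c^{-p}A(x)$ if $p\neq0$, and $A(cx)=A(x)-\log c$ if $p=0$. This gives homogeneity.

To prove $N(y_1+y_2)\le N(y_1)+N(y_2)$, we may assume that $y_1$, $y_2$ and $x=y_1+y_2$ are non-zero. Choose $\lambda_i$ and $x_i=y_i/\lambda_i$ as at the end of Section 2. Steps 1 and 2 did not use the sign of $p$, and they remain valid if $b_i=\infty$. So (5) and (6) hold.

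Put $\sigma=((p+1)s)^{1/(p+1)}$. By (6), $\sigma=r_i(1+O(r_i))$, so $\psi(\sigma)=\psi(r_i)+O(r_i^{p+1})$. Thus $\psi(r_1)-\psi(r_2)\to0$ as $s\to0$. Since $\psi$ is monotone and $r$ lies between $r_1$ and $r_2$,

$$
\psi(r)=\sum\lambda_i\psi(r_i)+o(1).
$$

Adding this to (5) and letting $s\to0$ gives $A(x)\ge\sum\lambda_iA(x_i)$. Therefore

$$
N(x)\le\Phi\Big(\sum\lambda_iA(x_i)\Big)\le\sum\lambda_iN(x_i)=N(y_1)+N(y_2).\qquad∎
$$

If $g$ attains its maximum at the origin, then $N(x)>0$ for $x\ne0$, and $N$ is the gauge of the body $K_p(g)$ in [6]. This recovers Langharst's theorem that $K_p(g)$ is a convex body for all $p>-1$.

If $g$ is the normalized covariogram of $K$, then

$$
\psi(a)+\int_a^\infty t^{p-1}g(tx)\,dt=\frac1{|K|}\int_K\psi\big(\max\{a,\rho_K(y,x)\}\big)\,dy .
$$

Monotone convergence as $a\to0^+$ shows that $N=\|\cdot\|_p$. Hence $R_pK$ is convex for every $p>-1$, in every dimension.
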